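\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bfseries Theorem}[section]
\newtheorem{lemma}[theorem]{\bfseries Lemma}
\newtheorem{corollary}[theorem]{\bfseries Corollary}
\newtheorem{defn}[theorem]{\bfseries Definition}
\newtheorem{prop}[theorem]{\bfseries Proposition}

\newcommand{\epf}{\hfill $\blacksquare$\medskip}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Knotless Embedding of Directed Graphs is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spatial embeddings of directed graphs in which no directed
cycle is knotted. Fellows and Langston showed that the undirected
graphs having a knotless embedding are described by finitely many
forbidden minors, and can therefore be recognized in polynomial time.
We show that the corresponding problem for directed graphs is NP-hard.
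This holds even when two vertices meet all directed cycles, whereas a
knotless embedding always exists when one vertex does. The proof
identifies a class of digraphs over which knotless embeddability is
exactly a constraint satisfaction problem. We also show, without any
complexity assumption, that neither knotless nor linkless embeddability
of digraphs has a finite set of obstructions under deletion and
consistent contraction.
\end{abstract}

\section{Introduction}\label{sec:intro}

Conway and Gordon~\cite{cg} proved that every embedding of $K_6$ in
$\mathbb{R}^3$ contains a non-split link, and that every embedding of
$K_7$ contains a knotted cycle. Graphs of these two kinds are called
\emph{intrinsically linked} and \emph{intrinsically knotted}. Fellows
and Langston~\cite{fl} observed that the graphs having a linkless,
respectively knotless, embedding form minor-closed classes. By the
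theorems of Robertson and Seymour~\cite{rs13,rs20}, each class has
finitely many minimal obstructions and a polynomial time membership
test. For links, the obstructions are the seven graphs of the Petersen
family~\cite{rst}. For knots, thousands of obstructions have been
found~\cite{mp}, but the complete list is unknown. The algorithm of
Miller and Naimi~\cite{mn} tests a sufficient condition for intrinsic
knotting; see~\cite{naimi} for a survey.

Foisy, Howards and Rich~\cite{fhr} began the study of these notions for
digraphs, where only directed cycles are taken into account. They
showed that linkless embeddability is then no longer closed under
minors. Fleming and Foisy~\cite{ff} restored closure by restricting the
contractions allowed, and constructed an intrinsically knotted digraph.
Mattman, Naimi and Pagano~\cite{mnp} showed that digraphs can force
arbitrarily complicated knots and links. These works leave open the
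directed form of the problem treated by Fellows and Langston:
\emph{do the digraphs with a knotless embedding have a finite set of
obstructions, or a polynomial time recognition algorithm?} To our
knowledge, no algorithm and no lower bound was known for their
recognition.

We answer the first part of this question in the negative, and the
second in the negative unless $\mathrm{P}=\mathrm{NP}$. Our lower bound
uses an identity expressing a sum of second Conway coefficients as a
product of two crossing counts. The model for it is the $D_4$ lemma of
Foisy~\cite{foisy} and of Taniyama and Yasuhara~\cite{ty}. We replace
the linking numbers in that lemma by counts attached to copies of
$K_{3,3}$. The advantage is that, for our digraphs, the resulting
obstruction is the only one: whenever it can be avoided, we construct a
knotless embedding from closed braids on two strands. We prove no upper
bound for general digraphs. In particular, we do not determine whether
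the directed problem is decidable.

Section~\ref{sec:prelims} fixes terminology and states the classical
results that we use. In Section~\ref{sec:systems}, which is the
technical core of the paper, we associate a digraph with each conflict
system and determine when it has a knotless embedding. We derive the
hardness results in Section~\ref{sec:complexity} and the results on
obstructions in Section~\ref{sec:obstructions}. Two routine geometric
arguments are placed in the appendix.

\section{Notation and Preliminaries}\label{sec:prelims}

We write $[3]$ for $\{1,2,3\}$. All digraphs are finite. \emph{A cycle
of a digraph always means a directed cycle without repeated vertices,
and disjoint always means vertex-disjoint.} A \emph{feedback vertex
set}, respectively \emph{feedback arc set}, is a set of vertices,
respectively arcs, that meets every cycle.

An \emph{embedding} of a digraph is a tame embedding of its underlying
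$1$-complex in $\mathbb{R}^3$. It is \emph{knotless} if every cycle is
unknotted, and \emph{linkless} if every two disjoint cycles form a
split link. A digraph is \emph{intrinsically knotted} if it has no
knotless embedding, and \emph{intrinsically linked} if it has no
linkless embedding.

A \emph{diagram} of an embedding is a generic planar projection,
together with the information of which strand passes over at each
crossing. For disjoint subgraphs $P$ and $Q$, we let $\ov(P,Q)$ be the
number of crossings at which $P$ passes over $Q$. Directions play no
role in this count. If $P$ and $Q$ are cycles, then $\ov(P,Q)$ is
congruent modulo $2$ to their linking number.

We denote by $a_2(K)$ the coefficient of $z^2$ in the Conway polynomial
of a knot $K$. It vanishes on the unknot. We use the Gauss diagram
formula of Polyak and Viro~\cite{pv}, reduced modulo $2$.

\begin{theorem}\label{thm:pv}
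Fix a diagram of an oriented knot $K$ and a base point that is not a
crossing. Then $a_2(K)$ is congruent modulo $2$ to the number of
ordered pairs $(c,d)$ of crossings whose four passages occur, starting
from the base point, in the order
\[
c \text{ over},\qquad d \text{ under},\qquad
c \text{ under},\qquad d \text{ over}.
\]
\end{theorem}

We also need the following parity theorem; see van Kampen~\cite{vk} and
Kleitman~\cite{kleitman}.

\begin{theorem}\label{thm:vk}
In every generic drawing of $K_{3,3}$ in the plane, the total number of
crossings between disjoint edges is odd.
\end{theorem}

An arc $u\to v$ with $u\neq v$ is \emph{contractible} if it is the only
arc leaving $u$ or the only arc entering $v$. Contracting such an arc is
called consistent edge contraction in~\cite{ff}. A \emph{minor} of a
digraph is obtained by repeatedly deleting vertices, deleting arcs and
contracting contractible arcs. These are also known as butterfly
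minors~\cite{jrst}. The next lemma is the form in which we use the
closure property of~\cite{ff}. Its proof is given in
Appendix~\ref{app:lift}.

\begin{lemma}\label{lem:lift}
Let $M$ be a minor of $D$. One can assign to each cycle of $M$ a cycle
of $D$, called its \emph{lift}, so that the following hold. Disjoint
cycles have disjoint lifts. Every embedding of $D$ yields an embedding
of $M$ in which each family of disjoint cycles has the same link type
as the family of its lifts.
\end{lemma}

In particular, the digraphs with a knotless embedding are closed under
minors, and so are those with a linkless embedding.

\section{The Digraph of a Conflict System}\label{sec:systems}

We begin with the combinatorial problem that our digraphs will express.

\begin{defn}\label{def:system}
A \emph{conflict system} is a triple $\cS=(I,J,C)$, where $I$ and $J$
are disjoint finite sets and
$C\subseteq (I\times[3])\times(J\times[3])$. We require that for each
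$i\in I$ and $j\in J$, at most one element of $C$ has the form
$((i,p),(j,q))$. A \emph{solution} of $\cS$ is a map
$g:I\cup J\to[3]$ such that $((i,g(i)),(j,g(j)))\notin C$ for all
$i\in I$ and $j\in J$.
\end{defn}

The digraph $D(\cS)$ has two vertices $s_1,s_2$, called \emph{hubs}.
For each $k\in I\cup J$ it has a \emph{block} of six further vertices:
the \emph{outer} vertices $x_k^1,x_k^2,x_k^3$ and the \emph{inner}
vertices $y_k^1,y_k^2,y_k^3$. Its arcs are as follows.
\begin{enumerate}
\item For $i\in I$, all arcs $s_1\to x_i^p$, $s_2\to x_i^p$ and
  $x_i^p\to y_i^q$, where $p,q\in[3]$.
\item For $j\in J$, all arcs $y_j^q\to x_j^p$, $x_j^p\to s_1$ and
  $x_j^p\to s_2$, where $p,q\in[3]$.
\item For $((i,p),(j,q))\in C$, the four \emph{middle arcs}
  $y_i^{p'}\to y_j^{q'}$ with $p'\neq p$ and $q'\neq q$.
\end{enumerate}
Ignoring directions, each block is a copy of $K_{3,3}$. Deleting the
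hubs leaves an acyclic digraph. A cycle has length $5$ if it contains
one hub, and length $10$ if it contains both. The main result of this
section is the following.

\begin{theorem}\label{thm:main}
For every conflict system $\cS$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cS$ has a solution.
\item[(b)] $D(\cS)$ has a knotless embedding.
\item[(c)] $D(\cS)$ has an embedding in which $a_2(\gamma)$ is even for
  every cycle $\gamma$.
\end{enumerate}
\end{theorem}

It is immediate that (b) implies (c). The next two subsections prove
that (c) implies (a) and that (a) implies (b).

\subsection{From an embedding to a solution}

Fix a diagram of an embedding of $D(\cS)$. For a hub $s$ and an outer
vertex $x$ and inner vertex $y$ of one block, let $[s,x,y]$ be the path
of two arcs joining $s$ to $y$ through $x$, with directions ignored.
For distinct inner vertices $y,y'$ of block $k$, define
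\[
\omega(y,y')=\sum_{\substack{p,p'\in[3]\\ p\neq p'}}
\ov\big([s_1,x_k^p,y],\,[s_2,x_k^{p'},y']\big).
\]
We need two facts about these numbers.

\begin{lemma}\label{lem:parity}
Every block has distinct inner vertices $y,y'$ for which
$\omega(y,y')$ is odd.
\end{lemma}

\begin{lemma}\label{lem:product}
Let $u,u'$ be distinct inner vertices of a block $i\in I$, and let
$v,v'$ be distinct inner vertices of a block $j\in J$. Suppose that
$u\to v$ and $u'\to v'$ are arcs. Let $\Gamma$ consist of the $36$
cycles
\[
s_1\to x_i^{p}\to u\to v\to x_j^{q}\to
s_2\to x_i^{p'}\to u'\to v'\to x_j^{q'}\to s_1
\]
with $p\neq p'$ and $q\neq q'$. Then
\[
\sum_{\gamma\in\Gamma}a_2(\gamma)\equiv
\omega(u,u')\,\omega(v',v)\pmod 2 .
\]
\end{lemma}

Granting these lemmas, suppose that $a_2$ is even on every cycle. In
each block $k$, choose a pair of inner vertices as in
Lemma~\ref{lem:parity}, and let $y_k^{g(k)}$ be the remaining inner
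vertex. We claim that $g$ is a solution.

Suppose instead that $((i,g(i)),(j,g(j)))\in C$. Name the pair chosen
in block $i$ so that $\omega(u,u')$ is odd, and the pair chosen in
block $j$ so that $\omega(v',v)$ is odd. All four arcs from $\{u,u'\}$
to $\{v,v'\}$ are present. By Lemma~\ref{lem:product}, some cycle has
odd $a_2$, a contradiction. Hence (c) implies (a). It remains to prove
the two lemmas.

\medskip\noindent
\emph{Proof of Lemma~\ref{lem:parity}:} Sum $\omega(y,y')$ over the six
ordered pairs of distinct inner vertices of the block. Splitting each
path into its two arcs, we obtain
\[
\sum_{x\neq x'}\ \sum_{y\neq y'}
\Big(\ov(s_1x,s_2x')+\ov(s_1x,x'y')+\ov(xy,s_2x')+\ov(xy,x'y')\Big),
\]
where $x,x'$ range over the outer vertices of the block. The first
summand does not depend on $(y,y')$, and so each of its values occurs
six times. The second does not depend on $y$, for which there are two
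choices once $y'$ is fixed. Likewise, the third does not depend on
$y'$. These three summands therefore contribute an even number.

The fourth summand counts each crossing between disjoint edges of the
block exactly once, namely when $xy$ is the upper edge. Its
contribution is odd by Theorem~\ref{thm:vk}. Thus at least one of the
six numbers $\omega(y,y')$ is odd. \epf

\noindent
\emph{Proof of Lemma~\ref{lem:product}:} Take $s_1$ as base point. Each
cycle of $\Gamma$ traverses, in this order, the six segments
\[
P_p,\quad u\to v,\quad Q_q,\quad P'_{p'},\quad u'\to v',\quad Q'_{q'},
\]
where
\[
P_p=[s_1,x_i^p,u],\quad Q_q=[s_2,x_j^q,v],\quad
P'_{p'}=[s_2,x_i^{p'},u'],\quad Q'_{q'}=[s_1,x_j^{q'},v'].
\]
An arc occupies the same one of the ten positions in every cycle of
$\Gamma$ that contains it. So the order of the four passages of a pair
of crossings is the same in all cycles of $\Gamma$ containing these
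passages.

Apply Theorem~\ref{thm:pv} to each cycle, and collect the contributions
of a fixed ordered pair $(c,d)$ of crossings. Suppose none of its four
passages lies on any of $P_1,P_2,P_3$. Then whether $(c,d)$ is counted
for a cycle does not depend on $p$. For each $(p',q,q')$ there are
exactly two choices of $p$, and so $(c,d)$ is counted an even number of
times. The same argument applies with $q$, $p'$ or $q'$ in place of
$p$.

Modulo $2$, we may therefore retain only the pairs having a passage on
each of the four variable segments. As there are just four passages,
each segment carries exactly one. The order required by
Theorem~\ref{thm:pv} then says precisely that $P_p$ passes over
$P'_{p'}$ at $c$, and that $Q'_{q'}$ passes over $Q_q$ at $d$. Hence,
modulo $2$,
\[
\sum_{\gamma\in\Gamma}a_2(\gamma)\equiv
\sum_{p\neq p'}\sum_{q\neq q'}
\ov(P_p,P'_{p'})\,\ov(Q'_{q'},Q_q)
=\omega(u,u')\,\omega(v',v).
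\]
\epf

\subsection{From a solution to an embedding}

We identify $\mathbb{R}^3$ with $\mathbb{C}\times\mathbb{R}$ and call
the last coordinate the \emph{height}. An embedding of an acyclic
digraph is \emph{monotone} if the height increases strictly along every
arc. Given distinct positions for the vertices such that each arc has
its head higher than its tail, a monotone embedding exists by general
position.

Let $P$ and $Q$ be disjoint directed paths of a monotone embedding that
span the same interval of heights. Regard them as functions from this
interval to $\mathbb{C}$. Their \emph{twist} $\tw(P,Q)$ is the total
change of $\arg(P(h)-Q(h))$, divided by $\pi$. The twist is symmetric
in $P$ and $Q$, and is additive under concatenation.

Suppose all four endpoints have real first coordinate. Then $\tw(P,Q)$
is an integer, and it is even iff the left-to-right order of $P$ and
$Q$ is the same at both ends. In this case $P$ and $Q$ form the braid
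$\sigma^{\tw(P,Q)}$, where $\sigma$ is the generator of the braid group
on two strands.

We modify monotone embeddings by the following operation. Let $e$ and
$f$ be disjoint arcs whose ranges of heights share an open interval.
Choose a height in this interval at which there is no vertex. In the
plane at this height, choose a disc that meets $e$ and $f$ and no other
arc. Insert a full twist of $e$ and $f$, of either sign, in a thin
cylinder over the disc. We call this \emph{twisting $e$ with $f$}.

This operation changes by $\pm2$ the twist of every pair of paths of
which one contains $e$ and the other contains $f$. It changes no other
twist. Indeed, in any other pair at most one path is modified, and the
modification takes place in a cylinder that the other path avoids.

Now let $g$ be a solution of $\cS$. Call the inner vertices
$y_k^{g(k)}$ \emph{marked}. Call a pair of inner vertices
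\emph{exceptional} if it consists of the two unmarked inner vertices of
one block. For $K\in\{I,J\}$, let $F_K$ be the acyclic digraph on the
hubs and the blocks of $K$ that has all arcs from hubs to outer
vertices, and all arcs from outer to inner vertices within a block. The
construction rests on the following lemma.

\begin{lemma}\label{lem:half}
The digraph $F_K$ has a monotone embedding in $\mathbb{C}\times[0,1]$,
with $s_1=(0,0)$, $s_2=(1,0)$ and all inner vertices in
$\mathbb{R}\times\{1\}$, that has the following property. If $P$ and
$Q$ are disjoint paths from hubs to inner vertices, then
$\tw(P,Q)\in\{-1,0,1\}$. Moreover, $\tw(P,Q)\in\{0,1\}$ unless their
final vertices form an exceptional pair.
\end{lemma}

We first complete the proof of Theorem~\ref{thm:main} using this lemma.
Embed $F_I$ between heights $0$ and $1$ as in the lemma. Embed $F_J$ in
the same way, apply the map $(\zeta,h)\mapsto(\bar\zeta,3-h)$, and
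reverse its arcs. This gives a monotone embedding between heights $2$
and $3$, with second copies of the hubs at $(0,3)$ and $(1,3)$. The map
preserves twists, because conjugation and reversal of the height each
change their sign.

Next embed the middle arcs monotonically between heights $1$ and $2$.
For every two disjoint middle arcs, twist one with the other until
their twist lies in $\{-1,0\}$. These adjustments do not interfere with
each other.

The whole picture lies in $B\times[0,3]$ for some disc $B$. Close this
cylinder up to a standard solid torus in $\mathbb{R}^3$, as in the
closure of a braid. The two copies of each hub are identified, and we
obtain an embedding of $D(\cS)$.

A cycle containing one hub is the closure of a braid on one strand, and
is unknotted. A cycle containing both hubs is the closure of
$\sigma^W$, where
\[
W=\alpha+\mu+\beta
\]
and $\alpha,\mu,\beta$ are the twists of its two strands over the
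intervals $[0,1]$, $[1,2]$ and $[2,3]$. The strands exchange the hubs,
so $W$ is odd.

Consider the two middle arcs of this cycle. We claim that their tails
and their heads cannot both form exceptional pairs. Suppose they do, in
blocks $i$ and $j$ respectively. By Definition~\ref{def:system}, all
arcs between these blocks come from a single element $((i,p),(j,q))$ of
$C$. The two tails are then the inner vertices of block $i$ other than
$y_i^p$, so $p=g(i)$. Similarly $q=g(j)$. This contradicts the choice
of $g$.

By the claim and Lemma~\ref{lem:half}, one of $\alpha,\beta$ lies in
$\{0,1\}$ and the other lies in $\{-1,0,1\}$. Since $\mu\in\{-1,0\}$,
we get $-2\le W\le 2$, and so $W=\pm1$. The closure of $\sigma^{\pm1}$
is the unknot. Thus the embedding is knotless, and (a) implies (b).

\medskip\noindent
\emph{Proof of Lemma~\ref{lem:half}:} Order the blocks of $K$ linearly.
Give the outer vertices distinct heights in $(0,1)$, so that those of
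an earlier block are lower than those of a later block. Place the inner
vertices on $\mathbb{R}\times\{1\}$ block by block from left to right,
with the marked vertex leftmost in each block. Take any monotone
embedding with these positions.

Let $e=(x\to y)$ and $f=(x'\to y')$ be disjoint arcs from outer to
inner vertices, named so that $x$ is lower than $x'$. There are two
ways of extending them to disjoint paths from the hubs. Put
\begin{align*}
\tau_1(e,f)&=\tw\big([s_1,x,y],\,[s_2,x',y']\big),\\
\tau_2(e,f)&=\tw\big([s_2,x,y],\,[s_1,x',y']\big).
\end{align*}
Every twist considered in the lemma is one of these numbers. If $y$ is
to the left of $y'$, then $\tau_1$ is even and $\tau_2$ is odd.
Otherwise $\tau_1$ is odd and $\tau_2$ is even.

Above the height of $x'$, the two pairs of paths coincide. Below that
height, neither pair involves $f$. Consequently, in any monotone
embedding with our vertex positions, the odd number
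$\tau_1(e,f)-\tau_2(e,f)$ depends only on $e$ and $x'$. We choose as
its target value
\[
\Delta(e,x')=
\begin{cases}
+1 & \text{if $x'$ is in the block of $e$ and $y$ is unmarked,}\\
-1 & \text{otherwise.}
\end{cases}
\]
We adjust the embedding in two stages.

(I) The arcs $e$ and $s_2\to x'$ both span the heights between those of
$x$ and $x'$. Twisting one with the other changes $\tau_1(e,f)$ by
$\pm2$ for all $f$ with tail $x'$ that are disjoint from $e$. It changes
no other value of $\tau_1$ or $\tau_2$. Treating each pair $(e,x')$ in
turn, we arrange that
\[
\tau_1(e,f)-\tau_2(e,f)=\Delta(e,x')\qquad\text{for all $e,f$.}
\]

(II) The arcs $e$ and $f$ both span the heights just below $1$.
Twisting one with the other changes $\tau_1(e,f)$ and $\tau_2(e,f)$ by
the same amount $\pm2$, and changes no other value. Treating each pair
$(e,f)$ in turn, we arrange that the even one of these two numbers is
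$0$. The equalities obtained in (I) are preserved.

The odd one of $\tau_1(e,f)$ and $\tau_2(e,f)$ is now $-\Delta(e,x')$
if $y$ is to the left of $y'$, and $\Delta(e,x')$ otherwise. All twists
therefore lie in $\{-1,0,1\}$. If $\{y,y'\}$ is not exceptional, one of
the following cases occurs.
\begin{itemize}
\item The arcs lie in different blocks. As $x$ is lower than $x'$, the
  block of $e$ is the earlier one. So $y$ is to the left of $y'$, and
  $\Delta(e,x')=-1$.
\item The arcs lie in one block and $y$ is marked. Again $y$ is to the
  left of $y'$, and $\Delta(e,x')=-1$.
\item The arcs lie in one block and $y'$ is marked. Then $y$ is to the
  right of $y'$, and $\Delta(e,x')=+1$.
\end{itemize}
In each case the odd twist equals $1$, as required. \epf

\section{The complexity of knotless embedding}\label{sec:complexity}

We can now prove our lower bound.

\begin{theorem}\label{thm:hard}
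It is NP-hard to decide whether a digraph has a knotless embedding.
This remains true for digraphs that have a feedback vertex set of size
two and in which every cycle has length $5$ or $10$.
\end{theorem}

\noindent
\emph{Proof:} We reduce from $3$-colourability of simple graphs, which
is NP-complete~\cite{gjs}. Given a graph $G$, fix an order on the two
ends of each edge, and let $z$ be a new element. Define
$\cS_G=(I,J,C)$ by
\[
I=V(G)\cup\{z\},\qquad J=E(G)\times[3]\times[3],
\]
and by placing in $C$, for each $j=(vw,c,d)\in J$, the three elements
\[
((v,c),(j,1)),\qquad ((w,c),(j,2)),\qquad ((z,d),(j,3)).
\]
Since $v,w,z$ are distinct, $\cS_G$ is a conflict system.

Suppose $g$ is a solution. If an edge $vw$ had $g(v)=g(w)=c$, then for
$j=(vw,c,g(z))$ each of the three possible values of $g(j)$ would give
an element of $C$. Hence $g$ properly colours $G$.

Conversely, let $g$ be a proper $3$-colouring of $G$. Choose $g(z)$
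arbitrarily. For $j=(vw,c,d)$, put $g(j)=1$ if $g(v)\neq c$, and
$g(j)=2$ otherwise. In the latter case $g(w)\neq c$, so we obtain a
solution.

By Theorem~\ref{thm:main}, $G$ is $3$-colourable iff $D(\cS_G)$ has a
knotless embedding. This digraph can be constructed in polynomial time
and has the stated properties. \epf

The size of the feedback vertex set cannot be lowered.

\begin{prop}\label{prop:one}
A digraph with a feedback vertex set of size at most one has a knotless
embedding.
\end{prop}

\noindent
\emph{Proof:} We may assume that some vertex $s$ meets every cycle.
Split $s$ into a source and a sink. The resulting digraph is acyclic.
Embed it monotonically in a cylinder, with these two vertices at the
centres of the bottom and top discs, and close up the cylinder as
before. Every cycle becomes the closure of a braid on one strand. \epf

Hardness also persists for digraphs of bounded degree, where the degree
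of a vertex counts both its incoming and outgoing arcs. The proof is
deferred to Appendix~\ref{app:cubic}.

\begin{corollary}\label{cor:cubic}
Deciding knotless embeddability is NP-hard for digraphs of maximum
degree three that have a feedback arc set of size two.
\end{corollary}

\noindent
{\bfseries Remark:} The digraph $D(\cS_G)$ has $O(|V(G)|+|E(G)|)$ arcs.
Under the Exponential Time Hypothesis, $3$-colourability cannot be
decided in time $2^{o(|V(G)|+|E(G)|)}$~\cite{ipz}. Under the same
hypothesis, knotless embeddability of digraphs with $m$ arcs therefore
cannot be decided in time $2^{o(m)}$.

\section{Minimal obstructions}\label{sec:obstructions}

Unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{thm:hard} excludes a
finite set of obstructions for every containment relation in which each
fixed digraph can be detected in polynomial time. For minors, no such
assumption is needed. Call an intrinsically knotted or linked digraph
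\emph{minimal} if none of its proper minors has the same property.

\begin{theorem}\label{thm:obstructions}
Up to isomorphism, there are infinitely many minimal intrinsically
knotted digraphs, and infinitely many minimal intrinsically linked
digraphs.
\end{theorem}

\noindent
\emph{Proof:} Every digraph with one of the two properties has a
minimal minor with that property. So it suffices to find, for each $N$,
a digraph with the property that has no minor with the property and at
most $N$ arcs. Note that a digraph with at most $N$ arcs has at most
$2^N$ cycles.

(1) \emph{Knots.} Let $G$ be a wheel with an odd rim and more than
$2^{N+1}$ edges. It is not $3$-colourable, but $G-e$ is $3$-colourable
for every edge $e$. By the proof of Theorem~\ref{thm:hard}, the digraph
$D=D(\cS_G)$ is intrinsically knotted, while each of its subdigraphs
$D(\cS_{G-e})$ has a knotless embedding.

Let $M$ be a minor of $D$ with at most $N$ arcs. A cycle of $D$ meets
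at most two blocks indexed by $J$. The lifts of all the cycles of $M$
therefore meet at most $2^{N+1}$ such blocks. Hence, for some edge $e$,
all these lifts lie in $D(\cS_{G-e})$. Extend a knotless embedding of
this subdigraph arbitrarily to $D$. Lemma~\ref{lem:lift} then gives a
knotless embedding of $M$.

(2) \emph{Links.} We use a directed version of the classical cone over
a non-planar graph, described in~\cite{naimi}. Let $H$ be a bipartite
subdivision of $K_{3,3}$ with more than $2^{N+1}$ edges, and let $A,B$
be its colour classes. Direct the edges of $H$ from $A$ to $B$. Add
vertices $s_1,s_2$, with arcs from each of them to every vertex of $A$,
and arcs to each of them from every vertex of $B$. Call the result $D$.

Each edge $e$ of $H$ forms a directed triangle $T_r(e)$ with $s_r$, for
$r\in\{1,2\}$. Every pair of disjoint cycles of $D$ has the form
$T_1(e),T_2(f)$.

Let $Z$ be the set of ordered pairs $(e,f)$ of edges of $H$ lying on
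the subdivisions of two disjoint edges of $K_{3,3}$. For fixed $f$, the
edges $e$ with $(e,f)\in Z$ form a cycle of the undirected graph $H$.
Each arc incident with $s_1$ thus occurs in an even number of the
corresponding triangles $T_1(e)$. The same holds with the roles of $e$
and $f$, and of $s_1$ and $s_2$, exchanged. In any diagram of $D$, we
get
\[
\sum_{(e,f)\in Z}\ov(T_1(e),T_2(f))\equiv
\sum_{(e,f)\in Z}\ov(e,f)\equiv 1\pmod 2,
\]
where the last step is Theorem~\ref{thm:vk}. Some pair of triangles has
odd linking number, and so $D$ is intrinsically linked.

For any edge $e_0$ of $H$, the graph $H-e_0$ is planar. Draw it in a
horizontal plane, put $s_1$ above and $s_2$ below the plane, and draw
the remaining arcs as straight segments. Disjoint triangles bound
disjoint discs, namely the cones over their edges in $H$. Thus $D-e_0$
has a linkless embedding.

Finally, a cycle of $D$ uses at most two edges of $H$. If a minor $M$
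of $D$ has at most $N$ arcs, the lifts of its cycles all avoid some
edge $e_0$ of $H$. As in (1), it follows that $M$ has a linkless
embedding. \epf

\section{Conclusion}\label{sec:conclusion}

We showed that the finiteness and tractability theorems for knotless
embedding of graphs do not extend to digraphs, the latter unless
$\mathrm{P}=\mathrm{NP}$. The change occurs as soon as two vertices are
needed to meet all cycles. Several natural problems remain. For the
digraphs $D(\cS)$, the parity of $a_2$ decides knotless embeddability.
We do not know whether this is true of all digraphs with a feedback
vertex set of size two, or whether the problem for these digraphs lies
in NP. Decidability for general digraphs is open, as is the complexity
of linkless embedding of digraphs. Our results also leave open the
problem of finding an explicit algorithm for knotless embedding of
undirected graphs.

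\appendix

\section{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

By composing lifts, it suffices to treat a single operation. Deletions
are immediate. Suppose $M$ is obtained by contracting a contractible
arc $e=(u\to v)$ to a vertex $w$.

A cycle of $M$ avoiding $w$ is its own lift. A cycle through $w$ enters
$w$ by an arc whose head in $D$ is $u$ or $v$, and leaves $w$ by an arc
whose tail in $D$ is $u$ or $v$. It cannot both enter at $v$ and leave
from $u$, since $e$ is contractible. If it enters at $u$ and leaves
from $v$, we lift it by inserting $e$. Otherwise its arcs already form
a cycle of $D$, which we take as the lift. Disjoint cycles clearly have
disjoint lifts.

Given an embedding of $D$, take a small regular neighbourhood $B$ of
$e$. This is a ball that meets $D$ in $e$ and short end segments of the
other arcs at $u$ and $v$. Replace $D\cap B$ by the cone from the centre
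of $B$ over $D\cap\partial B$. This gives an embedding of $M$.

In a family of disjoint cycles of $M$, at most one contains $w$. That
cycle and its lift agree outside $B$, and each meets $B$ in a single
unknotted arc. The other cycles avoid $B$. So the family and its lift
have the same link type. \epf

\section{Proof of Corollary~\ref{cor:cubic}}\label{app:cubic}

Let $D=D(\cS_G)$. Replace each vertex $v$ by an arc $v^-\to v^+$, a
binary tree directed towards $v^-$ that collects the arcs entering $v$,
and a binary tree directed away from $v^+$ that distributes the arcs
leaving $v$. The resulting digraph $D'$ has maximum degree three and
size linear in that of $D$. The arcs $s_1^-\to s_1^+$ and
$s_2^-\to s_2^+$ meet all its cycles. We show that $D'$ has a knotless
embedding iff $D$ does.

The digraph $D$ is a minor of $D'$, so one direction follows from
Lemma~\ref{lem:lift}.

For the other, take a knotless embedding of $D$. Around each vertex $v$
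choose a small ball that meets $D$ in radial segments. Replace these
segments by the tree associated with $v$, keeping the same boundary
points. Put the midpoint of $v^-\to v^+$ at the centre of the ball, and
embed the tree so that the distance from the centre increases along
every path leading away from this midpoint.

A cycle of $D'$ that enters the ball must traverse $v^-\to v^+$, and so
enters it only once. It meets the ball in an arc that runs
monotonically to the centre and then monotonically back to the
boundary. Such an arc is unknotted in the ball. Hence every cycle of
$D'$ has the knot type of the corresponding cycle of $D$, and the
embedding of $D'$ is knotless. \epf

\end{document}
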